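\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Sharp regularity of Fleming--Viot semigroups]{Sharp regularity of Fleming--Viot semigroups on arbitrary type spaces: analyticity and the loss of half an order}
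\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time regularity, in the supremum norm, of the semigroup $T$ of a Fleming--Viot process with a compact metric type space, an arbitrary Feller mutation semigroup $S$, recombination, and continuous frequency dependent selection. For every $\gamma\geq1$, we have $\|T'(t)\|=O(t^{-\gamma-1/2})$ if and only if $\|S'(t)\|=O(t^{-\gamma})$. The semigroup $T$ is analytic if and only if there are finitely many types. On the canonical simplex of $\R^d$ the exact order of $\|T'(t)\|$ for small $t$ is $t^{-1}\min\{d,t^{-1}\}^{1/2}$, uniformly in $d$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $E$ be a compact metric space with at least two points, and let $\cP$ be the compact space of Borel probability measures on $E$. We study the degenerate second order operators on $\cP$ which generate Fleming--Viot processes with type space $E$, \cite{FV,EK}. Such an operator is determined by the generator $B$ of a Feller semigroup $(S(t))_{t\geq0}$ on $C(E)$, a number $\rho\geq0$, a continuous map $\eta\colon E^2\to\cP$ and a function $\sigma\in C(\cP\times E)$. It acts on the algebra $\cD$ of functions
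\[
F(\mu)=g(\la\vp_1,\mu\ra,\ldots,\la\vp_k,\mu\ra),\qquad g\mbox{ a polynomial},\quad \vp_i\in D(B).
\]
With $F'(\mu)=\sum_i(\partial_ig)\,\vp_i\in C(E)$, it is given by
\begin{equation}\label{e.L}
\cL=\cA+\cB+\cR+\cG_\sigma,
\end{equation}
where
\begin{align*}
\cA F(\mu)&=\frac12\sum_{i,j=1}^k(\partial^2_{ij}g)\Cov_\mu(\vp_i,\vp_j),\qquad\quad \cB F(\mu)=\la BF'(\mu),\mu\ra,\\
\cR F(\mu)&=\rho\Big(\iint\la F'(\mu),\eta(x,y)\ra\,\mu(dx)\mu(dy)-\la F'(\mu),\mu\ra\Big),\\
\cG_\sigma F(\mu)&=\Cov_\mu(\sigma(\mu,\cdot),F'(\mu)).
\end{align*}
These terms describe resampling, mutation, recombination and selection, respectively. The closure of $\cL$ generates a Feller semigroup $(T(t))_{t\geq0}$ on $C(\cP)$; see \cite{EK} and Lemma \ref{l.sel} below. If $E$ has $d+1$ points, then $\cP$ is the canonical simplex $S_d$ of $\R^d$ and $\cA$ is the Wright--Fisher operator
\[
\cA_d=\frac12\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial^2_{x_ix_j}.
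\]

For $d=1$, generation goes back to Feller \cite{Fe} and to Cl\'ement and Timmermans \cite{CT}, and analyticity in $C([0,1])$ is due to Metafune \cite{Met}. For arbitrary $d$, Ethier \cite{E} proved generation. Cerrai and Cl\'ement \cite{CC} obtained analyticity in weighted $L^2$ spaces, and differentiability and compactness in $C(S_d)$ were studied in \cite{ACM}. Our starting point is the following result.

\begin{theorem}\label{t.AM}(Albanese and Mangino, \cite{AM1}) Let $d\geq1$ and let $m\in C(S_d)$ be strictly positive. The closure of $(m\cA_d,C^2(S_d))$ generates a compact analytic semigroup of angle $\pi/2$ on $C(S_d)$.
\end{theorem}

Drift terms were added in \cite{AM2,AM3}. Epstein and Mazzeo \cite{EM} developed a Schauder theory on manifolds with corners, and Pop \cite{Pop} proved smoothness of solutions with continuous initial data. All these results are finite dimensional. The proof of Theorem \ref{t.AM}, for instance, is an induction on $d$, and its constants are not controlled as $d\to\infty$.

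Fleming--Viot processes, however, were introduced to handle infinitely many types, and there much less is known about regularity. For parent independent mutation there is the explicit transition function of Ethier and Griffiths \cite{EG}. In the absence of selection and recombination, Stannat \cite{St2} gave conditions on $B$ under which $T$ is strong Feller or compact. For superprocesses, see \cite{St3} for spatial derivatives of the semigroup and \cite{EP} for absolute continuity of the laws at different times. We know of no earlier result which decides whether $T$ is analytic when $E$ is infinite, or which gives the size of $\|\cL T(t)\|$.

We settle the first question for all the operators \eqref{e.L}, and the second on the whole scale of powers of $t$. Our main result (Theorem \ref{t.main}) says that $T$ is exactly half an order less regular than the mutation semigroup: for every $\gamma\geq1$, as $t\to0$,
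\begin{equation}\label{e.law}
\|\cL T(t)\|=O(t^{-\gamma-1/2})\quad\Longleftrightarrow\quad\|BS(t)\|=O(t^{-\gamma}).
\end{equation}
Nothing is assumed about $S$ beyond the Feller property. In particular, $S$ is analytic if and only if $\|\cL T(t)\|=O(t^{-3/2})$. If $E$ is infinite, then $\|\cL T(t)\|$ is never $o(t^{-3/2})$. Thus $T$ is analytic if and only if $E$ is finite, and the same is true when $\cL$ is multiplied by a strictly positive continuous function (Theorems \ref{t.dich} and \ref{t.m}). A dichotomy of the same kind is known for the logarithmic Sobolev inequality, \cite{St1}. For bounded $B$ we describe the passage from finite to infinite dimension (Theorem \ref{t.dim}): for small $t$,
\begin{equation}\label{e.dim}
\|\cL T(t)\|\asymp t^{-1}\min\{|E|,t^{-1}\}^{1/2},
\end{equation}
with constants that depend only on $\|B\|$, $\rho$ and $\|\sigma\|$. Finally, $T$ is norm continuous, or compact, if and only if $S$ has the same property (Theorem \ref{t.comp}).

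The heuristic reason for \eqref{e.law} is that the population at a small time $t$ descends from about $2/t$ ancestors, \cite{Ki,Gr}. Each family carries nearly independent information on the elapsed time, and $\|\cL T(t)\|$ is the square root of the total information. The proof rests on two estimates. First, for any Feller semigroup a bound on the time derivative implies a bound on the Fisher information with respect to time. We derive this from Glaeser's inequality \cite{Gl}. Second, a genealogy can be stretched along its long edges only, at a cost which is additive over the families. Here we borrow the simultaneous shift in two opposite directions from Pfister's proof of the Mermin--Wagner theorem \cite{Pf}. It applies because the density of Kingman's coalescent is log-convex in the coalescence times. We also use the dual process of \cite{DH,EK}, expansions in polynomials of increasing degree as in \cite{DM}, and a splitting of the Duhamel integral in the spirit of \cite{DHW}.

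In \S2 we construct the semigroup, show that selection does not affect the upper estimates, and treat finitely many types. This gives a short proof of analyticity on $S_d$, without the angle but with the optimal dependence on $d$. In \S3 we prove upper and lower estimates for an arbitrary type space and collect the main results.

\subsection{Notation}
Functions are real valued, and we complexify when resolvents or spectra appear. Norms of functions are supremum norms, and norms of measures are total variation norms. We write $|E|\in\{2,3,\ldots,\infty\}$ for the number of types. For $\vp\in C(E)$ and $f\in C(E^n)$ we put
\[
\ell_\vp(\mu)=\la\vp,\mu\ra=\int\vp\,d\mu,\qquad F_f(\mu)=\int f\,d\mu^{\otimes n}.
\]
A \textit{Markov operator} is a positive operator between spaces of continuous functions which preserves the constants. A \textit{Feller semigroup} is a $C_0$-semigroup of Markov operators. For a Feller semigroup $P$ with generator $G$ we set
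\[
a_P(t)=\|GP(t)\|,\qquad\omega_P(t,h)=\|P(t+h)-P(t)\|\leq2,
\]
where $a_P(t)=\infty$ if the range of $P(t)$ is not contained in $D(G)$. Both quantities are nonincreasing in $t$. Testing on $D(G)$ and using that $G$ is closed, one finds
\[
a_P(t)=\sup_{h>0}\frac{\omega_P(t,h)}{h}=\lim_{h\to0}\frac{\omega_P(t,h)}{h}.
\]
The semigroup is analytic if and only if $a_P(t)=O(1/t)$ as $t\to0$. Norm continuity and compactness always refer to all $t>0$. Our references for semigroups are \cite{EN,P}.

The letters $C$ and $c$ denote positive constants which may change from line to line. Unless we say otherwise, they depend only on $\rho$, $\|\sigma\|$ and the constants in the hypotheses at hand, and not on $E$, $n$, $t$ or $h$. The symbol $\asymp$ denotes a two-sided estimate up to constants.

\section{The semigroup and the case of finitely many types.}

\subsection{Auxiliary results}
The operator $\cL$ satisfies the positive maximum principle on $\cD$. Indeed, let $F$ attain its maximum at $\mu$. Differentiating twice along the curves $(1+\ve\psi)\mu$, with $\psi$ bounded and $\la\psi,\mu\ra=0$, we get $\cG_\sigma F(\mu)=0$ and $\cA F(\mu)\leq0$. The numbers $\cB F(\mu)$ and $\cR F(\mu)$ are one-sided derivatives of $F$ along curves in $\cP$ starting at $\mu$, so they are not positive. Also, $\cD$ is dense in $C(\cP)$.

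We first consider $\cL_1=\cA+\cB+\cR$, and use the same symbol for its closure. Let $B_n$ be the generator of $S(t)^{\otimes n}$ on $C(E^n)$. For $f\in C(E^n)$ and $i<j$, let $\Phi_{ij}f\in C(E^{n-1})$ be obtained by setting $x_j=x_i$ and renumbering the variables in increasing order. Let
\[
\Psi_if(x_1,\ldots,x_{n+1})=\int f(x_1,\ldots,x_{i-1},z,x_{i+1},\ldots,x_n)\,\eta(x_i,x_{n+1})(dz).
\]
For $f\in D(B_n)$ we have $F_f\in D(\cL_1)$ and
\begin{equation}\label{e.poly}
\cL_1F_f=F_{B_nf}+\sum_{i<j}(F_{\Phi_{ij}f}-F_f)+\rho\sum_{i}(F_{\Psi_if}-F_f).
\end{equation}
This is a direct computation on the algebraic tensor product $D(B)^{\otimes n}$, which is a core for $B_n$.

The \textit{dual process} $(N_t,f_t)$, with $f_t\in C(E^{N_t})$, starts from $(n,f)$. Between jumps $f_t$ evolves by the tensor power of $S$. It is replaced by $\Phi_{ij}f_t$ at rate $1$ for each pair $i<j$, and by $\Psi_if_t$ at rate $\rho$ for each $i$. Hence $\|f_t\|\leq\|f\|$, and $N_t$ is a birth and death process with birth rates $\rho m$ and death rates $\binom m2$. It is dominated by a Yule process, so it does not explode and has all moments. The next lemma is essentially known, \cite{DH,EK}. We include the proof because we need the approximation \eqref{e.trunc}.

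\begin{lemma}\label{l.dual}
The operator $\cL_1$ generates a Feller semigroup $T_1$ with the following properties.

(1) $T_1(t)F_f=\Ex\,F_{f_t}$ for every $f\in C(E^n)$.

(2) For every $p>0$ there is $C_p$ such that $\Ex_nN_t^p\leq C_pt^{-p}$ for all $n$ and $0<t\leq2$.

(3) If $Z$ is a bounded operator on $C(\cP)$ and $\|ZF_f\|\leq z(n)\|f\|$ for all $n$ and $f\in C(E^n)$, then $\|ZT_1(t)\|\leq\sup_n\Ex_nz(N_t)$.
\end{lemma}

\begin{proof}
For $M\geq n$, let $\zeta_M$ be the time at which $N$ reaches $M+1$. The map $f\mapsto\Ex[f_t;t<\zeta_M]$ defines a $C_0$-semigroup on $\bigoplus_{m\leq M}C(E^m)$. Its generator $\Lambda_M$ is a bounded perturbation of $\bigoplus_mB_m$. Put $\iota u=\sum_mF_{u_m}$ and $\Delta_Mu=\rho\sum_{i\leq M}F_{\Psi_iu_M}$. By \eqref{e.poly}, $\cL_1\iota=\iota\Lambda_M+\Delta_M$ on $D(\Lambda_M)$. Moreover,
\[
\|\Delta_Me^{s\Lambda_M}f\|\leq\rho M\,\Pb_n(N_s=M,\ s<\zeta_M)\,\|f\|,
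\]
and the factor in front of $\|f\|$ is the density of $\zeta_M$ at $s$. Consequently $(1-\cL_1)\iota(1-\Lambda_M)^{-1}f$ differs from $F_f$ by at most $\|f\|\,\Ex_ne^{-\zeta_M}$, which tends to $0$ as $M\to\infty$. So $1-\cL_1$ has dense range, and $\cL_1$ generates a Feller semigroup. Duhamel's formula now gives
\begin{equation}\label{e.trunc}
\|T_1(t)F_f-\iota e^{t\Lambda_M}f\|\leq\Pb_n(\zeta_M\leq t)\|f\|,
\end{equation}
and (1) follows.

(2) We may assume that $p$ is an integer. The generator of $N$ maps $m^p$ to a function bounded above by $C-cm^{p+1}$. By Jensen's inequality, $y(t)=\Ex_nN_t^p$ satisfies $y'\leq C-cy^{1+1/p}$. For large $C_p$ the function $C_pt^{-p}$ is a supersolution on $(0,2]$.

(3) Given $F\in C(\cP)$, let $f(x)=F(\frac1n\sum_i\delta_{x_i})$. Then $\|f\|\leq\|F\|$, and $F_f\to F$ uniformly as $n\to\infty$ by the law of large numbers. So the functions $F_f$ with $\|f\|\leq1$ are dense in the unit ball of $C(\cP)$, and it suffices to apply (1).
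\end{proof}

\begin{lemma}\label{l.sel}
The operator $\cG_\sigma$ extends to $D(\cL_1)$, and for $F\in D(\cL_1)$, $0<t\leq2$ and $\lambda\geq1$ we have
\begin{align}
\|\cG_\sigma T_1(t)F\|&\leq C\|\sigma\|\,t^{-1/2}\|F\|,\label{e.grad}\\
\|\cG_\sigma F\|&\leq C\|\sigma\|\,\big(\lambda^{1/2}\|F\|+\lambda^{-1/2}\|\cL_1F\|\big),\label{e.rel}
\end{align}
with $C$ depending only on $\rho$. The operator $\cL=\cL_1+\cG_\sigma$, with domain $D(\cL_1)$, has $\cD$ as a core and generates a Feller semigroup $T$.
\end{lemma}

\begin{proof}
For small $\ve>0$ put $\mu_\ve=(1+\ve\sigma(\mu,\cdot)-\ve\la\sigma(\mu,\cdot),\mu\ra)\mu$. The formula $G_\ve F(\mu)=\ve^{-1}(F(\mu_\ve)-F(\mu))$ defines a bounded operator on $C(\cP)$. By the Cauchy--Schwarz inequality,
\[
\|\mu_\ve^{\otimes n}-\mu^{\otimes n}\|\leq\min\big\{2,((1+\ve^2\|\sigma\|^2)^n-1)^{1/2}\big\}\leq2\ve\|\sigma\|\sqrt n .
\]
Lemma \ref{l.dual} then gives $\|G_\ve T_1(t)\|\leq C\|\sigma\|\max\{1,t^{-1/2}\}$ for all $t>0$. Taking Laplace transforms, $\|G_\ve(\lambda-\cL_1)^{-1}\|\leq C\|\sigma\|\lambda^{-1/2}$ for $\lambda\geq1$. As $\ve\to0$, we have $G_\ve F\to\cG_\sigma F$ for $F$ in the core $\cD$. Hence $G_\ve F$ converges for all $F\in D(\cL_1)$, and the limit satisfies \eqref{e.grad} and \eqref{e.rel}. It follows that $\cL$ is closed with core $\cD$, and that $\lambda-\cL$ is surjective for large $\lambda$. The positive maximum principle completes the proof.
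\end{proof}

For strongly continuous operator functions $P$ and $Q$ with integrable norms, write $(P*Q)(t)=\int_0^tP(t-s)Q(s)\,ds$. For $0\leq r\leq t$ and $h>0$,
\begin{equation}\label{e.split}
\begin{split}
(P*Q)(t+h)-(P*Q)(t)={}&\int_0^r[P(t+h-s)-P(t-s)]Q(s)\,ds\\
&+\int_r^{r+h}P(t+h-s)Q(s)\,ds\\
&+\int_r^tP(t-s)[Q(s+h)-Q(s)]\,ds.
\end{split}
\end{equation}
We shall use this identity together with the following observation.

\begin{lemma}\label{l.iter}
Let $u,g\colon(0,1]\to[0,\infty)$, with $u$ bounded. Suppose that $g(t/2)\leq k_0g(t)$ and $u(t)\leq g(t)+\kappa\sqrt t\,u(t/2)$ for all $t$. Then $u\leq Cg$, where $C$ depends only on $k_0$ and $\kappa$.
\end{lemma}

\begin{proof}
Iteration gives $u(t)\leq g(t)\sum_{j\geq0}(\kappa k_0)^j2^{-j(j-1)/4}$. The remainder after $j$ steps is at most $\kappa^j2^{-j(j-1)/4}\sup u$, which tends to $0$.
\end{proof}

\subsection{Consequences for operators with selection}

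\begin{prop}\label{p.sel}
The following properties hold.

(1) Let $b$ be a function on $(0,1]$ with $b(t)\geq1/t$ and $b(t/2)\leq k_0b(t)$. If $a_{T_1}\leq b$ on $(0,1]$, then $a_T\leq Cb$ on $(0,1]$.

(2) If $T_1$ is norm continuous, or compact, then so is $T$.
\end{prop}

\begin{proof}
Let $K(s)$ be the bounded extension of $\cG_\sigma T_1(s)$. Then $\|K(s)\|\leq Cs^{-1/2}$ for $s\leq2$, and
\[
K(s+r)=K(s)T_1(r),\qquad T=T_1+T*K.
\]

(1) Let $0<h\leq t\leq1$. For $t/2\leq s\leq t$ we have
\[
\|K(s+h)-K(s)\|\leq\|K(s-t/4)\|\,\omega_{T_1}(t/4,h)\leq Ct^{-1/2}hb(t).
\]
So \eqref{e.split} with $r=t/2$ yields
\[
\omega_T(t,h)\leq Chb(t)+C\sqrt t\,\omega_T(t/2,h).
\]
This is also true for $h>t$, because $\omega_T\leq2$. Apply Lemma \ref{l.iter} for each fixed $h$.

(2) It suffices to consider $t\leq1$. We have $\|K(s+h)-K(s)\|\leq Cs^{-1/2}\omega_{T_1}(s/2,h)$. Norm continuity therefore follows from \eqref{e.split} with $r=0$ and dominated convergence. For compactness, note that $(T*K)(t)$ is the norm limit, as $\delta\to0$, of the operators $\big(\int_{2\delta}^tT(t-s)K(s-\delta)\,ds\big)T_1(\delta)$.
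\end{proof}

\subsection{Analyticity on the canonical simplex of $\R^d$}
With finitely many types, everything follows from an inequality of Bernstein type.

\begin{lemma}\label{l.bern}
If $|E|=d+1$, then $\|\cA F_f\|\leq n\sqrt{d/2}\,\|f\|$ for all $f\in C(E^n)$.
\end{lemma}

\begin{proof}
Fix $\mu$, and for $x,y$ in its support put $\chi(x,y)=1_{\{x=y\}}/\mu(\{x\})-1$. Then
\[
\cA F_f(\mu)=\sum_{i<j}(F_{\Phi_{ij}f}-F_f)(\mu)=\int f(x)\sum_{i<j}\chi(x_i,x_j)\,\mu^{\otimes n}(dx).
\]
The integral of $\chi$ in either variable vanishes, so the functions $\chi(x_i,x_j)$, $i<j$, are orthogonal in $L^2(\mu^{\otimes n})$. Each has squared norm $|\mathrm{supp}\,\mu|-1\leq d$. Hence $|\cA F_f(\mu)|\leq(d\binom n2)^{1/2}\|f\|$.
\end{proof}

\begin{theorem}\label{t.fin}
If $|E|=d+1$, then $a_T(t)\leq C\sqrt d/t$ for $0<t\leq1$, where $C$ depends only on $\|B\|$, $\rho$ and $\|\sigma\|$. In particular, $T$ is analytic.
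\end{theorem}

\begin{proof}
By \eqref{e.poly} and Lemma \ref{l.bern}, $\|\cL_1F_f\|\leq(\sqrt{d/2}+\|B\|+2\rho)\,n\|f\|$. Lemma \ref{l.dual}(3) with $Z=T_1(h)-I$ gives
\[
\omega_{T_1}(t,h)\leq Ch\sqrt d\,\sup_n\Ex_nN_t\leq Ch\sqrt d/t.
\]
Now apply Proposition \ref{p.sel}(1).
\end{proof}

\section{The case of an arbitrary type space.}

\subsection{Auxiliary results}
Let $X$ and $X'$ be compact metric spaces. For Markov operators $P,Q\colon C(X)\to C(X')$ we define
\[
\aff(P,Q)=\inf\Big\{\big(Pg(x)\cdot Q(1/g)(x)\big)^{1/2}:\ g\in C(X),\ g>0,\ x\in X'\Big\}\in[0,1].
\]
This is an operator form of the Hellinger affinity. By the Cauchy--Schwarz inequality, $\aff(P,P)=1$. The affinity does not decrease if $P$ and $Q$ are made to act in one variable on functions of several variables.

\begin{lemma}\label{l.aff}
For Markov operators the following properties hold.

(1) $\aff(P_1P_2,Q_1Q_2)\geq\aff(P_1,Q_1)\aff(P_2,Q_2)$.

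(2) $\|P-Q\|\leq4(1-\aff(P,Q))^{1/2}$.
\end{lemma}

\begin{proof}
(1) We have $Q_2(1/g)\geq\aff(P_2,Q_2)^2/P_2g$. Apply $Q_1$ and use the definition of $\aff(P_1,Q_1)$ with the test function $P_2g$.

(2) Let $\|f\|\leq1$, $0<\ve\leq1/2$ and $g=1+\ve f$. Then $1/g\leq1-\ve f+2\ve^2$, so
\[
\aff(P,Q)\leq\tfrac12\big(Pg+Q(1/g)\big)\leq1+\tfrac\ve2(P-Q)f+\ve^2 .
\]
Hence $\|P-Q\|\leq2(1-\aff(P,Q))/\ve+2\ve$. If $1-\aff(P,Q)\leq1/4$, we optimize over $\ve$. Otherwise the claim is trivial.
\end{proof}

The next lemma converts an $L^1$ bound on the time derivative of a transition function into an $L^2$ bound on its logarithmic derivative.

\begin{lemma}\label{l.fisher}
Let $P$ be a Feller semigroup on $C(X)$ with $a_P(s)<\infty$ for all $s>0$. Let $t>0$ and $\alpha=a_P(t/6)+2/t$. Then the following properties hold.

(1) For all $F\in C(X)$, $x\in X$ and $y\in\R$,
\[
|P'(t)F(x)|\leq4\alpha\,\big(P(t)(F-y)^2(x)\big)^{1/2}.
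\]

(2) $\aff(P(t+h),P(t-h))\geq1-40\alpha^2h^2$ for $0\leq h<t$.
\end{lemma}

\begin{proof}
The map $P$ is $C^\infty$ in the operator norm on $(0,\infty)$, and $P^{(j)}(s)=P'(s/j)^j$. So $\|P''(s)\|\leq\alpha^2$ and $\|P'''(s)\|\leq\alpha^3$ for $s\geq t/2$. Fix $x$ and let $p_s$ be the measure which represents $F\mapsto P(s)F(x)$. Put $\delta=1/\alpha\leq t/2$ and consider the positive measure
\[
m=|p_t''|+\int_{t-\delta}^{t+\delta}|p_s'''|\,ds,\qquad\|m\|\leq3\alpha^2.
\]
For $|s-t|\leq\delta$ we have $|p_s''|\leq m$ as measures. Taylor's formula gives
\begin{equation}\label{e.taylor}
0\leq p_{t+h}=p_t+hp_t'+r_h,\qquad|r_h|\leq\tfrac12h^2m,\qquad|h|\leq\delta .
\end{equation}
Using both signs of $h$, we get $|p_t'|\leq p_t/h+hm/2$ for $0<h\leq\delta$.

We now identify these measures with their densities with respect to $p_t+m$, and integrate with respect to that measure. Almost everywhere, the last inequality holds for all rational $h\in(0,\delta]$, and hence for all $h\in(0,\delta]$. Where $p_t=0$ it forces $p_t'=0$. Elsewhere we take $h=\min\{\delta,(2p_t/m)^{1/2}\}$ and find $(p_t')^2\leq p_t(2m+4\alpha^2p_t)$. Therefore
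\begin{equation}\label{e.fisher}
\int\frac{(p_t')^2}{p_t}\leq10\alpha^2 .
\end{equation}
Since $\int p_t'=0$, property (1) follows from \eqref{e.fisher} and the Cauchy--Schwarz inequality.

Property (2) is trivial for $h>\delta$. For $h\leq\delta$, \eqref{e.taylor} gives
\[
|\sqrt{p_{t\pm h}}-\sqrt{p_t}|\leq h|p_t'|/\sqrt{p_t}+h\sqrt{m/2}.
\]
Hence $\int(\sqrt{p_{t+h}}-\sqrt{p_{t-h}})^2\leq4(\sqrt{10}+\sqrt{3/2})^2\alpha^2h^2\leq80\alpha^2h^2$. For $g>0$ we conclude that
\[
\Big(\int gp_{t+h}\int g^{-1}p_{t-h}\Big)^{1/2}\geq\int\sqrt{p_{t+h}p_{t-h}}\geq1-40\alpha^2h^2. \qedhere
\]
\end{proof}

\subsection{Upper estimates}
In this subsection we assume that, for some $\gamma\geq1$ and $c_S>0$,
\begin{equation}\label{e.hyp}
a_S(t)\leq c_St^{-\gamma},\qquad0<t\leq1 .
\end{equation}
Consider the dual process with $\rho=0$, started from $f\in C(E^n)$. Then $N_t\leq n$, and we regard $f_t$ as an element of $C(E^n)$ which does not depend on the last $n-N_t$ variables. The formula $V_n(t)f=\Ex f_t$ defines a strongly continuous family of Markov operators on $C(E^n)$.

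The next proposition is the heart of the paper. For $t$ of order $1/n$ the genealogy has of the order of $n$ edges, but the constant in the estimate is only of order $\sqrt n$.

\begin{prop}\label{p.key}
Assume \eqref{e.hyp}. For all $n\geq1$ and $0<t<t'\leq2/n$,
\[
\|V_n(t')-V_n(t)\|\leq C\sqrt n\,t^{-\gamma}(t'-t).
\]
\end{prop}

\begin{proof}
By subdividing $[t,t']$, it is enough to show that
\begin{equation}\label{e.goal}
\|V_n(t+h)-V_n(t-h)\|\leq C\sqrt n\,t^{-\gamma}h\qquad\mbox{if }t\leq\frac2n\mbox{ and }0<h\leq\frac t{12n^2}.
\end{equation}

\textit{Step 1: a formula for $V_n(t)$.} The variables of $f_t$ correspond to the blocks of Kingman's coalescent on $\{1,\ldots,n\}$, in which every pair of blocks merges at rate $1$. The history of the coalescent up to time $t$ is described by the family $\ff$ of all blocks which have appeared, and by their times of appearance $\tau_v$, $v\in\ff$. Ordered by inclusion, $\ff$ is a binary forest. Its leaves are the singletons, for which $\tau_v=0$. We call its other elements \textit{nodes}.

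Let $v^*$ be the parent of $v$. If $v$ is maximal, we let $v^*$ be a formal symbol with $\tau_{v^*}=t$. The edge above $v$ has length $l_v=\tau_{v^*}-\tau_v$. The vector $\tau$ of node times ranges over the convex set
\[
\Omega_t(\ff)=\{\tau:\ l_v>0\mbox{ for all }v\in\ff\},
\]
which is a single point of mass one if there are no nodes. With respect to counting measure in $\ff$ and Lebesgue measure in $\tau$, the history has density $e^{-H(\tau,t)}$, where $H=\int_0^t\binom{N_s}2ds$. Let $s_1,\ldots,s_n$ be the list formed by the node times together with one copy of $t$ for each tree of $\ff$. Then $N_s=\#\{j:s_j>s\}$ for $s<t$, so
\[
H(\tau,t)=\sum_{i<j}\min\{s_i,s_j\}.
\]
Thus, for fixed $\ff$, \textit{the function $H$ is concave in $(\tau,t)$}.

Given the history, $f_t=K_\ff(l)f$ for a Markov operator $K_\ff(l)$. It is a product of one factor $S(l_v)$ for each $v\in\ff$, acting in a single variable, and of substitutions of variables which do not depend on $l$. Operators acting in disjoint sets of variables commute, so the order of the factors can be chosen to depend only on $\ff$. We have obtained
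\begin{equation}\label{e.forest}
V_n(t)=\sum_\ff\int_{\Omega_t(\ff)}e^{-H(\tau,t)}K_\ff(l)\,d\tau .
\end{equation}

\textit{Step 2: stretching the long edges.} Fix $t$ and $\ff$. Let $k_v$ be the number of leaves of the tree which contains $v$. Choose a smooth function $\theta\colon\R\to[0,1]$ with $\theta=1$ on $(-\infty,1/2]$, $\theta=0$ on $[1,\infty)$ and $|\theta'|\leq3$. Put $\xi_{v^*}=1$ for maximal $v$, and define, from the top downwards,
\[
\xi_v=\xi_{v^*}\,\theta(k_vl_v/t),\qquad w_v=\xi_{v^*}-\xi_v\in[0,1].
\]
These functions of $\tau$ have three properties.

(a) $\xi_v=0$ for every leaf $v$. Indeed, the path above $v$ has length $t$ and consists of at most $k_v$ edges, so one of its edges has length at least $t/k_v$.

(b) If $w_v\neq0$, then $l_v>t/(2k_v)$.

(c) For nodes $u$ and $v$ we have $|\partial\xi_v/\partial\tau_u|\leq6k_v/t$, and the derivative vanishes if $u$ and $v$ lie in different trees. Indeed, $\tau_u$ enters at most two of the edge lengths on the path above $v$.

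Consider the maps $\tau\mapsto\tau\pm h\xi(\tau)$ on node times, and at the same time replace $t$ by $t\pm h$. By (a), the new edge lengths are $l_v\pm hw_v$. By (b), they are positive. So these maps send $\Omega_t(\ff)$ into $\Omega_{t\pm h}(\ff)$. By (c), the matrix $hD\xi$ has norm at most $6n^2h/t\leq1/2$. Hence the maps are injective, and their Jacobians $J_\pm=\det(I\pm hD\xi)$ are positive.

Let $\lambda_i$ be the eigenvalues of $D\xi$. By Schur's inequality, $\sum_i|\lambda_i|^2$ is at most the sum of the squares of the entries. Using (c) again,
\begin{equation}\label{e.jac}
J_+J_-=\prod_i|1-h^2\lambda_i^2|\geq1-h^2\sum_i|\lambda_i|^2\geq1-36h^2t^{-2}\sum_{\rm trees}k^4,
\end{equation}
where $k$ denotes the number of leaves of a tree. Put $q_\pm=J_\pm e^{-H(\tau\pm h\xi,\,t\pm h)}$. The concavity of $H$ gives
\begin{equation}\label{e.conc}
\sqrt{q_+q_-}\geq\sqrt{J_+J_-}\,e^{-H(\tau,t)} .
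\end{equation}

\textit{Step 3: the cost of stretching.} If $w_v\neq0$, then (b) and \eqref{e.hyp} imply $a_S(l_v/6)+2/l_v\leq C(k_v/t)^\gamma$. So Lemma \ref{l.fisher}(2) gives
\[
\aff\big(S(l_v+hw_v),S(l_v-hw_v)\big)\geq1-Ch^2(k_v/t)^{2\gamma}.
\]
This is trivially true also if $w_v=0$. A tree with $k$ leaves has fewer than $2k$ edges. By Lemma \ref{l.aff}(1),
\begin{equation}\label{e.edges}
\aff\big(K_\ff(l+hw),K_\ff(l-hw)\big)\geq1-Ch^2t^{-2\gamma}\sum_{\rm trees}k^{2\gamma+1}.
\end{equation}

Now let $g>0$. We change variables in \eqref{e.forest}, written at the times $t\pm h$, and discard the part of $\Omega_{t\pm h}(\ff)$ which is not covered. This gives
\[
V_n(t\pm h)g^{\pm1}\geq\sum_\ff\int_{\Omega_t(\ff)}q_\pm\,K_\ff(l\pm hw)g^{\pm1}\,d\tau .
\]
Fix an integer $p\geq\max\{4,2\gamma+1\}$. The Cauchy--Schwarz inequality, together with \eqref{e.jac}, \eqref{e.conc} and \eqref{e.edges}, yields
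\begin{equation}\label{e.affV}
\aff\big(V_n(t+h),V_n(t-h)\big)\geq1-Ch^2t^{-2\gamma}\,\Ex\sum_{\rm trees}k^p .
\end{equation}

\textit{Step 4: the sizes of the families.} The sum $\sum_{\rm trees}k^p$ counts the $p$-tuples of indices which lie in a single block at time $t$. The restriction of the coalescent to $j$ given indices is again a Kingman coalescent. So these indices lie in a single block at time $t$ with probability at most $\prod_{i=2}^j\binom i2t$. It follows that
\[
\Ex\sum_{\rm trees}k^p\leq C\sum_{j=1}^pn^jt^{j-1}\leq Cn,
\]
because $nt\leq2$. Now \eqref{e.goal} follows from \eqref{e.affV} and Lemma \ref{l.aff}(2).
\end{proof}

\begin{prop}\label{p.upper}
Assume \eqref{e.hyp}. Then $a_T(t)\leq Ct^{-\gamma-1/2}$ for $0<t\leq1$.
\end{prop}

\begin{proof}
Define $R_n\colon C(E^n)\to C(E^{n+1})$ by $R_nf=\rho\sum_i(\Psi_if-f)$, so that $\|R_n\|\leq2\rho n$. Variables on which $f$ does not depend contribute nothing to this sum. By \eqref{e.poly} and Duhamel's formula,
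\begin{equation}\label{e.duh}
T_1(t)F_f=F_{V_n(t)f}+\int_0^tT_1(t-s)F_{R_nV_n(s)f}\,ds,
\end{equation}
first for $f\in D(B_n)$ and then, by density, for all $f\in C(E^n)$. Put
\begin{equation}\label{e.Dn}
D_n(t,h)=\sup\big\{\|(T_1(t+h)-T_1(t))F_f\|:\ f\in C(E^n),\ \|f\|\leq1\big\}.
\end{equation}
This quantity is at most $2$ and is nonincreasing in $t$.

Let $h\leq t\leq1/n$. We apply \eqref{e.split} with $r=t/2$ to the integral in \eqref{e.duh}. The three resulting terms are at most $\rho nt\,D_{n+1}(t/2,h)$, $2\rho nh$ and, by Proposition \ref{p.key}, $C\rho nt\cdot h\sqrt n\,t^{-\gamma}$. The first term on the right of \eqref{e.duh} is also controlled by Proposition \ref{p.key}. Hence
\[
D_n(t,h)\leq Ch\sqrt n\,t^{-\gamma}+\rho nt\,D_{n+1}(t/2,h)\qquad\mbox{if }nt\leq1.
\]
This also holds, trivially, for $h>t$. Since $(n+j)t2^{-j}\leq(1+j)2^{-j}\leq1$ for all $j\geq0$, the inequality can be iterated. We obtain, for $nt\leq1$,
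\[
D_n(t,h)\leq Ch\sqrt n\,t^{-\gamma}\sum_{j\geq0}\rho^jj!\,2^{-j(j-1)/2}\sqrt{1+j}\;2^{j\gamma}\leq Ch\sqrt n\,t^{-\gamma}.
\]
For arbitrary $n$ and $t\leq1$, we use this at the time $\min\{t,1/n\}$ and get $D_n(t,h)\leq Ch\sqrt n\,(n+1/t)^\gamma$. Lemma \ref{l.dual} with $Z=T_1(t+h)-T_1(t)$ now gives
\[
\omega_{T_1}(2t,h)\leq Ch\sup_n\Ex_n\big[\sqrt{N_t}\,(N_t+1/t)^\gamma\big]\leq Ch\,t^{-\gamma-1/2}.
\]
Proposition \ref{p.sel}(1) completes the proof.
\end{proof}

\subsection{Lower estimates}
There are two sources of information on the elapsed time. The first is mutation, which is seen in the mean of the population. Put $\Theta\vp=(\cR+\cG_\sigma)\ell_\vp$. This extends to a bounded operator $\Theta\colon C(E)\to C(\cP)$ with $\|\Theta\|\leq2\rho+\|\sigma\|$, and $\cL\ell_\vp=\ell_{B\vp}+\Theta\vp$ for $\vp\in D(B)$. Define operators on $C(E)$ by
\[
Y(t)\vp(x)=(T(t)\ell_\vp)(\delta_x),\qquad W(t)\vp(x)=(T(t)\Theta\vp)(\delta_x).
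\]
Differentiating $s\mapsto T(s)\ell_{S(t-s)\vp}$ for $\vp\in D(B)$, we find
\begin{equation}\label{e.volt}
Y=S+W*S .
\end{equation}

\begin{prop}\label{p.lower}
Let $\gamma\geq1$, and suppose that $a_T(t)\leq c_Tt^{-\gamma-1/2}$ on $(0,1]$. Then
\[
a_S(t)\leq C\big(\sqrt t\,a_T(t/6)+t^{-1/2}+t^{1-\gamma}\big),\qquad0<t\leq1 .
\]
\end{prop}

\begin{proof}
Fix $t>0$, $x\in E$ and $\vp\in D(B)$ with $\|\vp\|\leq1$. Put $y=S(t)\vp(x)$ and $\vp_s=S(t-s)\vp$. The function $u(s)=T(s)(\ell_{\vp_s}-y)^2(\delta_x)$ vanishes at $s=0$. Its derivative is the value at $\delta_x$ of $T(s)$ applied to the function
\[
\mu\mapsto\Var_\mu(\vp_s)+2(\ell_{\vp_s}(\mu)-y)\,\Theta\vp_s(\mu),
\]
which is bounded by $1+4\|\Theta\|$. Hence $T(t)(\ell_\vp-y)^2(\delta_x)\leq Ct$. By Lemma \ref{l.fisher}(1), applied to $T$, and the density of $D(B)$,
\[
\|Y'(t)\|\leq C\sqrt t\,\big(a_T(t/6)+1/t\big).
\]
We also have $\|W(s)\|\leq C$ and $\|W(s+h)-W(s)\|\leq Ch\,a_T(s)$. So \eqref{e.volt} and \eqref{e.split} with $r=t/2$ give, for $h\leq t\leq1$,
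\begin{equation}\label{e.rec}
\omega_S(t,h)\leq Ch\big(\sqrt t\,a_T(t/6)+t^{-1/2}\big)+Ct\,\omega_S(t/2,h).
\end{equation}
In particular $\omega_S(t,h)\leq Ch\,t^{-\gamma}+Ct\,\omega_S(t/2,h)$, and this is trivially true also for $h>t$. Lemma \ref{l.iter} yields $\omega_S(t,h)\leq Ch\,t^{-\gamma}$. Insert this bound in the last term of \eqref{e.rec}, divide by $h$ and let $h\to0$.
\end{proof}

The second source of information is resampling. It is seen in the quadratic deviation from a uniform distribution on many types.

\begin{prop}\label{p.bounded}
Let $B$ be bounded. There are $c,t_0>0$, depending only on $\|B\|$, $\rho$ and $\|\sigma\|$, such that
\[
a_T(t)\geq c\,t^{-1}\min\{|E|,t^{-1}\}^{1/2},\qquad0<t\leq t_0 .
\]
\end{prop}

\begin{proof}
Let $t\leq1/2$ and $k=\min\{|E|,\lfloor1/t\rfloor\}\geq2$. Choose distinct points $x_1,\ldots,x_k$, and continuous functions $\vp_i\colon E\to[0,1]$ with disjoint supports and $\vp_i(x_i)=1$. Let $\mu_0=\frac1k\sum_i\delta_{x_i}$. Write $p_s$ for the transition probability at time $s$ from $\mu_0$, and $\Ex_s$ for the integral with respect to $p_s$. Throughout the proof $0\leq s\leq2t\leq2/k$. Put
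\[
Z_i=\ell_{\vp_i}-\frac1k,\qquad Q_j=\sum_i|Z_i|^j,\qquad v_i(\mu)=\Var_\mu(\vp_i),\qquad\psi=\sum_i\vp_i^2 .
\]
We have $|Z_i|\leq1$, $Q_2\leq2$ and
\[
v_i\leq\ell_{\vp_i^2}\leq\frac1k+|Z_i|,\qquad\sum_i\ell_{\vp_i}^2\leq Q_2+\frac1k,\qquad Q_3\leq\frac{Q_2}k+kQ_4 .
\]
Let $\kappa=\|B\|+\|\Theta\|$. Since the supports are disjoint, $|\sum_iy_i\,\cL Z_i|\leq\kappa\max_i|y_i|$ for all real numbers $y_i$.

First, $\cL Q_2=\sum_iv_i+2\sum_iZ_i\cL Z_i\leq1+2\kappa$, so $\Ex_sQ_2\leq Cs$. Also $0\leq\ell_\psi\leq1$, $\ell_\psi(\mu_0)=1$ and $|\cL\ell_\psi|\leq\kappa$, so $\Ex_s(1-\ell_\psi)\leq\kappa s$. Since $\sum_iv_i=\ell_\psi-\sum_i\ell_{\vp_i}^2$, it follows that
\begin{equation}\label{e.drift}
|\cL Q_2-1|\leq\frac1k+r,\qquad r:=(1-\ell_\psi)+Q_2+2\kappa\sqrt{Q_2},\qquad\Ex_sr^2\leq Cs .
\end{equation}
Next,
\[
\cL Q_4=6\sum_iZ_i^2v_i+4\sum_iZ_i^3\cL Z_i\leq\frac{6Q_2}k+(6+4\kappa)Q_3\leq C\Big(\frac{Q_2}k+kQ_4\Big).
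\]
Gronwall's lemma gives $\Ex_sQ_4\leq Cs^2/k$, and then $\Ex_sQ_3\leq Cs/k$. The function $\Gamma=\cL(Q_2^2)-2Q_2\cL Q_2$ satisfies
\[
\Gamma(\mu)=4\Var_\mu\Big(\sum_iZ_i(\mu)\vp_i\Big)\leq4\Big(\frac{Q_2(\mu)}k+Q_3(\mu)\Big),
\]
so $\Ex_s\Gamma\leq Cs/k$. For $u(s)=\Ex_s(Q_2-s)^2$ we have $u(0)=0$ and, by \eqref{e.drift},
\[
u'(s)=\Ex_s\big[\Gamma+2(Q_2-s)(\cL Q_2-1)\big]\leq\frac{Cs}k+\frac{u(s)}t+t\,\Ex_s(\cL Q_2-1)^2\leq\frac{u(s)}t+\frac{Ct}k .
\]
Therefore $u(s)\leq Ch^2$ for $s\leq2t$, where $h=t/\sqrt k$.

Finally, \eqref{e.drift} gives $\frac d{ds}\Ex_sQ_2\geq\frac12-C\sqrt s\geq\frac14$, provided that $t\leq t_0$ and $t_0$ is small. By the Cauchy--Schwarz inequality,
\begin{align*}
\frac h4&\leq\int(Q_2-t)\,d(p_{t+h}-p_t)\\
&\leq\Big(\int(Q_2-t)^2\,d(p_{t+h}+p_t)\Big)^{1/2}\|p_{t+h}-p_t\|^{1/2}\leq Ch\,\omega_T(t,h)^{1/2}.
\end{align*}
Hence $\omega_T(t,h)\geq c$, and $a_T(t)\geq c/h=c\sqrt k/t$.
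\end{proof}

\subsection{The main results}
In the following statements $E$, $B$, $\rho$, $\eta$ and $\sigma$ are arbitrary data as in \eqref{e.L}.

\begin{theorem}\label{t.main}
Let $\gamma\geq1$. The following properties hold as $t\to0$.

(1) $\|\cL T(t)\|=O(t^{-\gamma-1/2})$ if and only if $\|BS(t)\|=O(t^{-\gamma})$.

(2) If $\|BS(t)\|\asymp t^{-\gamma}$, then $\|\cL T(t)\|\asymp t^{-\gamma-1/2}$.
\end{theorem}

\begin{proof}
By monotonicity, bounds for small $t$ extend to $(0,1]$. So (1) follows from Propositions \ref{p.upper} and \ref{p.lower}. In the situation of (2), the upper bound holds by (1). Proposition \ref{p.lower} then gives $ct^{-\gamma}\leq C\sqrt t\,a_T(t/6)+o(t^{-\gamma})$, which is the lower bound.
\end{proof}

Under the equivalent conditions in (1), the formula $T^{(j)}(t)=(\cL T(t/j))^j$ shows that $T$ is of Gevrey class $\gamma+\frac12$ in the operator norm for $t>0$. Moreover, if $\lambda$ lies in the spectrum of $\cL$, then $\lambda e^{t\lambda}$ lies in the spectrum of $\cL T(t)$, \cite[\S2.4]{P}. The choice $t=(1+|\mathrm{Re}\,\lambda|)^{-1}$ confines the spectrum of $\cL$ to a region $|\lambda|\leq C(1+|\mathrm{Re}\,\lambda|)^{\gamma+1/2}$.

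\begin{theorem}\label{t.dim}
Let $B$ be bounded. There are $c,C,t_0>0$, depending only on $\|B\|$, $\rho$ and $\|\sigma\|$, such that
\[
c\leq\frac{t\,\|\cL T(t)\|}{\min\{|E|,t^{-1}\}^{1/2}}\leq C,\qquad0<t\leq t_0 .
\]
For the operators $\cA_d$ on $C(S_d)$ the constants are absolute.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{p.bounded}. The upper bound combines Theorem \ref{t.fin} with Proposition \ref{p.upper}, where we take $\gamma=1$ and any $c_S\geq\|B\|$.
\end{proof}

\begin{theorem}\label{t.dich}
If $E$ is infinite, then $\limsup_{t\to0}t^{3/2}\|\cL T(t)\|>0$. In particular, $T$ is analytic if and only if $E$ is finite.
\end{theorem}

\begin{proof}
Suppose that $a_T(t)=o(t^{-3/2})$. Proposition \ref{p.lower} with $\gamma=1$ gives $a_S(t)=o(1/t)$. By a theorem of Hille, \cite[\S2.5]{P}, the generator of a differentiable semigroup is bounded if $\limsup_{t\to0}t\|BS(t)\|<1/e$. So $B$ is bounded, and Proposition \ref{p.bounded} shows that $E$ is finite. The converse part of the last assertion is Theorem \ref{t.fin}.
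\end{proof}

The next theorem complements the sufficient conditions for compactness given in \cite{St2}.

\begin{theorem}\label{t.comp}
The semigroup $T$ is norm continuous if and only if $S$ is norm continuous. It is compact if and only if $S$ is compact.
\end{theorem}

\begin{proof}
Both properties pass from $S$ to its tensor powers. They are preserved under bounded perturbations, \cite[Theorem III.1.16]{EN}, so they pass to $e^{t\Lambda_M}$. By \eqref{e.trunc} they pass, for each $n$, to the family of operators $f\mapsto T_1(t)F_f$ from $C(E^n)$ to $C(\cP)$. Let $t\leq1$. By Lemma \ref{l.dual}(2), $\Pb_n(N_t>M)\leq C/(tM)$ uniformly in $n$.

If $S$ is norm continuous, then the quantities \eqref{e.Dn} tend to $0$ as $h\to0$. Lemma \ref{l.dual}(3) gives
\[
\omega_{T_1}(2t,h)\leq\max_{m\leq M}D_m(t,h)+\frac C{tM},
\]
so $T_1$ is norm continuous. Now let $S$ be compact. By Lemma \ref{l.dual}(1) and the density argument in its part (3), the image of the unit ball under $T_1(t)$ lies within distance $C/(tM)$ of the set $\{F_f:f\in C(E^M),\ \|f\|\leq1\}$. The image of that set under $T_1(t)$ is relatively compact. Since $M$ is arbitrary, $T_1(2t)$ is compact. In both cases Proposition \ref{p.sel}(2) transfers the property to $T$.

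For the converse we use $S=Y-W*S$. If $T$ is norm continuous, then $Y$ and $W$ are bounded and norm continuous on $(0,\infty)$. By \eqref{e.split} with $r=t$ and dominated convergence, $S$ is norm continuous. If $T$ is compact, then $Y(t)$ is compact. So is $\int_0^{t-\delta}W(t-s)S(s)\,ds$ for $0<\delta<t$, because it factors through $T(\delta)$. Letting $\delta\to0$ shows that $S(t)$ is compact.
\end{proof}

\begin{example}\rm
(1) Let $E$ be the one-point compactification of $\R^d$ and let $S$ be the heat semigroup. For $d=1$ this is the mutation mechanism of \cite{FV}. By scaling, $\|BS(t)\|$ is a constant multiple of $1/t$. Hence $\|\cL T(t)\|\asymp t^{-3/2}$, whatever the selection and recombination.

(2) On the compactified line, let $S$ be the semigroup of a symmetric stable process of index $1/\gamma<1$ with unit drift. The time derivative of its density is the sum of two terms, whose $L^1$ norms are constant multiples of $t^{-1}$ and $t^{-\gamma}$. So $\|\cL T(t)\|\asymp t^{-\gamma-1/2}$, and every exponent in Theorem \ref{t.main} occurs.

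(3) Let $E$ be a closed Riemannian manifold and let $B$ be its Laplacian. Then $S$ is analytic and compact. So $T$ is compact and $\|\cL T(t)\|=O(t^{-3/2})$. A compact Feller semigroup converges exponentially fast in the operator norm to a projection of finite rank, \cite[B-IV, \S2]{N}. Thus the transition probabilities converge exponentially fast in total variation, uniformly in the initial state, for every continuous $\sigma$ and every recombination mechanism.
\end{example}

We conclude with the counterpart of Theorem \ref{t.AM} for a variable factor $m$. Here we decide analyticity only, and we do not determine the order of regularity when $E$ is infinite.

\begin{theorem}\label{t.m}
Let $m\in C(\cP)$ be strictly positive. The contraction semigroup generated by $(m\cL,D(\cL))$ is analytic if and only if $E$ is finite.
\end{theorem}

\begin{proof}
Generation follows from Dorroh's theorem \cite{Do}. A contraction semigroup with generator $G$ is analytic if and only if
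\begin{equation}\label{e.sect}
|\tau|\,\|u\|\leq C\|(i\tau-G)u\|\qquad\mbox{for all }u\in D(G)\mbox{ and all large real }|\tau|.
\end{equation}
This follows from \cite[\S3.7]{ABHN}, since imaginary points of the spectrum are approximate eigenvalues. By Theorem \ref{t.dich}, it suffices to show that \eqref{e.sect} passes from $m_1\cL$ to $m_2\cL$ for any strictly positive $m_1,m_2\in C(\cP)$. In this proof the constants may depend on $m_1$ and $m_2$.

Put $q=m_1/m_2$ and fix $\ve>0$. Since $\cD$ is dense, there are finitely many $\chi_j\in\cD$ and numbers $q_j\in[\min q,\max q]$ such that
\[
\|\chi_j\|\leq1,\qquad\max_j\chi_j\geq\tfrac12\mbox{ on }\cP,\qquad\|(q-q_j)\chi_j\|\leq\ve .
\]
For $u\in\cD$ we have $\cL(\chi_ju)=\chi_j\cL u+u\cL\chi_j+\cG_{\chi_j'}u$, where $\chi_j'$ is regarded as an element of $C(\cP\times E)$. By Lemma \ref{l.sel}, this extends to all $u\in D(\cL)$. With $w=(i\tau-m_2\cL)u$ we obtain
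\[
(i\tau q_j-m_1\cL)(\chi_ju)=q\chi_jw+i\tau(q_j-q)\chi_ju-m_1\big(u\cL\chi_j+\cG_{\chi_j'}u\big).
\]
For $|\tau|\geq1$ we have $\|\cL_1u\|\leq C(\|w\|+|\tau|\|u\|)$. So \eqref{e.rel} with $\lambda=|\tau|$ bounds the last term by $C_\ve(|\tau|^{1/2}\|u\|+\|w\|)$. We now apply \eqref{e.sect} for $m_1\cL$ to $\chi_ju$, with $\tau q_j$ in place of $\tau$, and use $\|u\|\leq2\max_j\|\chi_ju\|$. For large $|\tau|$ this gives
\[
|\tau|\,\|u\|\leq C\ve|\tau|\,\|u\|+C_\ve\big(|\tau|^{1/2}\|u\|+\|w\|\big),
\]
with $C$ independent of $\ve$. Choosing first $\ve$ small and then $|\tau|$ large, we get \eqref{e.sect} for $m_2\cL$.
\end{proof}

\end{document}
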